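\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\wh}{\widehat}
\newcommand{\poly}{\mathrm{poly}}

\title{Deterministic Dimension-independent Sparse Fourier Transform\\ in Almost Linear Time on the Real RAM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Sparse FFT problem asks for the Fourier transform of a signal on $\Z_n^d$, $N=n^d$, that has at most $k$ nonzero Fourier coefficients. Kapralov, Velingker and Zandieh solved it in time $k^3\poly(\log N)$ in every dimension, and Bringmann et al.\ made the dependence on $k$ almost quadratic. Both work with exact unit-cost arithmetic.

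In that model we give a deterministic algorithm that recovers the transform to relative error $\delta$ in time $k^{1+\epsilon}\poly(\log(N/\delta))$, for any fixed $\epsilon>0$. Polynomially bounded integer coefficients are recovered exactly. The samples are explicit and nonadaptive, and the algorithm works on every finite abelian group.

One subroutine multiplies very long numbers, so this bound does not carry over to the word RAM. Without that subroutine, and for $n$ a power of two, we recover arbitrary complex coefficients exactly from $k^{1+\epsilon}\poly(\log N)$ samples in time $k^{25/16+\epsilon}\poly(\log N)$.
\end{abstract}

\section{Introduction}

The Fast Fourier Transform computes the Fourier transform $\wh x$ of a signal $x:\Z_n^d\to\C$ in time $O(N\log N)$, where $N=n^d$, whatever the dimension $d$. When $\wh x$ has few nonzeros, one hopes to pay only for those. This is the Sparse FFT problem:
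\begin{equation}\label{eq:problem}
\begin{split}
\textbf{Input: }&\text{an integer $k$ and access to a signal $x$ with $\|\wh x\|_0\le k$,}\\
\textbf{Output: }&\text{the nonzero entries of $\wh x$ and their positions.}
\end{split}
\end{equation}
Runtime close to linear in $k$ is known at the two extremes $d=1$ \cite{HIKP} and $n=2$ \cite{CI}. In between, the filters behind these algorithms lose a factor exponential in $d$. For $n$ a power of two, Kapralov, Velingker and Zandieh \cite{KVZ} removed this loss, using $O(k^3\log^2k\log^2N)$ time and samples. Bringmann et al.\ \cite{BKM} improved the bound to
\[
k^2\cdot2^{8\sqrt{\log k\log\log N}}\cdot\poly(\log N).
\]
They also showed that a central step, evaluating $k$ frequencies at $k$ given points, needs essentially quadratic time under the Orthogonal Vectors Hypothesis. Our main result brings the exponent of $k$ down to one.

\begin{theorem}[Main result, informal version of Theorems~\ref{thm:linear}--\ref{thm:groups}]\label{thm:main}
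Fix $\epsilon>0$ and let $n$ be a power of two. There is an explicit set of $k^{1+\epsilon}\poly(\log N)$ points of $\Z_n^d$ from which a deterministic real RAM algorithm recovers every $\wh x$ with $\|\wh x\|_0\le k$
\begin{itemize}
\item[(a)] to relative error $\delta$, in time $k^{1+\epsilon}\poly(\log N)\log(2/\delta)$;
\item[(b)] exactly, in time $k^{25/16+\epsilon}\poly(\log N)$.
\end{itemize}
Part (a) holds on every finite abelian group, with $k^{1+\epsilon}\poly(\log(N/\delta))$ time and samples.
\end{theorem}

\subsection{Significance of our results and related work}

\paragraph{Significance of our results.}
The exponent in (a) cannot be lowered, because any $k-1$ points are zeros of some nonzero signal with at most $k$ frequencies. Rounding the output of (a) solves \eqref{eq:problem} exactly for integer coefficients bounded by $\poly(N)$, the setting of the exactly sparse one-dimensional algorithm of \cite{HIKP}. Part (b) solves \eqref{eq:problem} under precisely the hypotheses of \cite{KVZ,BKM}, in subquadratic time and with almost linearly many samples.

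Our samples are fixed in advance and constructed deterministically. The algorithm of \cite{KVZ} samples adaptively, and it relies on a restricted isometry set whose existence is proved probabilistically.

\paragraph{The model, and what remains open.}
Like \cite{KVZ,BKM}, we charge unit cost for exact arithmetic. We use no floor function on reals. However, part (a) depends on the model much more heavily than those papers do. One step, Lemma~\ref{lem:pack}, forms integers of more than $k$ bits, and its bit complexity is at least quadratic in $k$. Part (b) does not use that step.

The ideal statement is exact recovery of arbitrary coefficients in time $k\,\poly(\log N)$, by an algorithm that also works with short numbers. We do not prove it. Our overhead is $k^\epsilon$ rather than polylogarithmic, and our exponent is $25/16$ if either $\delta=0$ or long numbers are forbidden. The exponent $25/16$ comes from one subroutine, the evaluation of a sparse signal on a sumset. By Lemma~\ref{lem:time}, any improvement to that subroutine transfers to Sparse FFT.

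\paragraph{Related work.}
Cheraghchi and Lyu \cite{CL} recently gave a randomized nonadaptive algorithm for $n$ a power of two. It tolerates arbitrary noise, which ours does not, uses $O(k\log k\log N)$ samples, and runs in time $k^{7/2}\poly(\log N)$. They list groups with large prime factors as an open case. Cheraghchi and Indyk \cite{CI} obtained deterministic time $k^{1+\epsilon}\poly(\log N)$ for $n=2$.

Several of our ingredients come from earlier work. The frequency tree is that of \cite{GL,KM,KVZ}. Solving a subtree with a reduced sparsity budget and then checking the answer is the idea of \cite{BKM}. Evaluation by rectangular matrix multiplication follows N\"usken and Ziegler \cite{NZ}. Packing an array into one number is Kronecker substitution; see \cite{LZ} for its use with unit-cost integer division. Our sample lists combine derandomized squaring \cite{RV}, expander walks \cite{AKS}, and an argument resembling the golfing scheme of Gross \cite{Gross}. Doron et al.\ \cite{DMVZ} studied related matrix sampling with short seeds.

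\section{Overview of our results and techniques}

Throughout, $2\le k\le N$, $N\ge4$, $0<\delta\le1/2$, and logarithms are binary. Put
\[
\Psi=2^{\sqrt{\log k\,\log\log N}}\cdot\log N .
\]
By the AM--GM inequality, $\Psi^{O(1)}\le k^\epsilon(\log N)^{O(1/\epsilon)}$ for every $\epsilon\in(0,1]$.

\begin{theorem}[Almost linear time]\label{thm:linear}
Let $n$ be a power of two. A set $T\subseteq\Z_n^d$ of size $k\Psi^{O(1)}$, depending only on $n,d,k$, can be constructed deterministically in time $k\Psi^{O(1)}$ with the following property. Given $\delta$ and the values on $T$ of any $x$ with $\|\wh x\|_0\le k$, a deterministic algorithm outputs $\wh\chi$ with
\begin{equation}\label{eq:guarantee}
\|\wh\chi\|_0\le k\qquad\text{and}\qquad\|\wh x-\wh\chi\|_1\le\delta\|\wh x\|_1
\end{equation}
in time $k\Psi^{O(1)}\log(2/\delta)$. If the entries of $\wh x$ are Gaussian integers of modulus at most a given $H\geq 2$, it outputs $\wh x$ exactly in time $k\Psi^{O(1)}\log H$.
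\end{theorem}

Let $\omega_2\ge3$ be the exponent of multiplying an $m\times m^2$ matrix by an $m^2\times m$ matrix over $\C$. We use the bound $\omega_2\le25/8$ of \cite{Uzn,ABZ}, which builds on \cite{OAI}. The older bound $\omega_2<3.252$ \cite{LU} would give $1.626$ in place of $25/16$.

\begin{theorem}[Exact recovery]\label{thm:exact}
Fix $\theta\in(\omega_2/2,2]$ and let $n$ be a power of two. From the values on the same set $T$, a deterministic algorithm that does not use Lemma~\ref{lem:pack} recovers every $\wh x$ with $\|\wh x\|_0\le k$ exactly, in time $O_\theta(k^\theta\Psi^{O(1)})$.
\end{theorem}

\begin{theorem}[All finite abelian groups]\label{thm:groups}
Fix $\epsilon>0$ and let $G=\Z_{n_1}\times\dots\times\Z_{n_d}$ have order $N$. A deterministic nonadaptive algorithm achieves \eqref{eq:guarantee} for every $x:G\to\C$ with $\|\wh x\|_0\le k$, with $k^{1+\epsilon}\poly(\log(N/\delta))$ time and samples. Without Lemma~\ref{lem:pack}, the time is $k^{\omega_2/2+\epsilon}\poly(\log(N/\delta))$.
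\end{theorem}

We describe the ideas for $n$ a power of two.

\paragraph{Filters that share their samples.}
The nodes at level $j$ of the FFT tree are the characters of a subgroup $H_j$, and a signal $y$ splits into one part $y_u$ for each node $u$. For $a\in H_j$ we have $y(t+a)=\sum_u u(a)y_u(t)$. If only $O(q)$ known nodes are occupied, then a suitable list of $O(q\log q)$ offsets $a$ determines all the values $y_u(t)$ by linear algebra. Let $B$ collect these lists over all levels. Values of $y$ on the $r$-fold sumset $B+\dots+B$ then yield values of every $y_u$ on the $(r-1)$-fold sumset.

\paragraph{Recovery by guessing and checking.}
We descend the tree one level at a time. At each current node we recurse as if the node held only a $1/q$ fraction of the sparsity budget. If the answer passes a test, we subtract it and discard the node. At most $q$ nodes are too large for the guess, so the next level again has $O(q)$ occupied nodes. The recursion has depth $\log_q k$, and each step loses a factor of $\poly(\log N)$. The test needs two extra summands in the sumset, but this price is paid only once.

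\paragraph{Accessing the residual signal.}
The subtraction takes place on a sumset, whereas the lower bound of \cite{BKM} concerns arbitrary sets. On a sumset each character is a tensor product of short vectors. A sum of such products is a rectangular matrix product, which gives Theorem~\ref{thm:exact}. It is also the coefficient list of a polynomial with a formula of almost linear size. One evaluation of that formula at a large power of two gives Theorem~\ref{thm:linear}.

\paragraph{One seed for the whole recursion.}
We construct $\poly(q,\log N)$ candidate lists $B$, most of which are good for any given set of nodes. There are too many recursive calls for a union bound, and an independent choice at each depth would be too expensive. We therefore carry all candidates at once. Each call discards those that are bad for its own nodes and passes the others down. A candidate need only survive one branch of the recursion.

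\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:filters} constructs the filters and the test, and Section~\ref{sec:eval} treats evaluation on sumsets. Section~\ref{sec:alg} proves Theorems~\ref{thm:linear} and~\ref{thm:exact}, and Section~\ref{sec:groups} proves Theorem~\ref{thm:groups}. The sample lists are constructed in Appendix~\ref{app:lists}.

\section{Preliminaries and notation}\label{sec:prelim}

Let $G=\Z_{n_1}\times\dots\times\Z_{n_d}$ with all $n_c\ge2$, and let $e_f(t)=\exp(2\pi i\sum_c f_ct_c/n_c)$. We normalize the transform so that $x=\sum_f\wh x_fe_f$. A signal is \emph{$s$-sparse} if $\|\wh x\|_0\le s$, and its \emph{frequencies} are the $f$ with $\wh x_f\ne0$. We write $\|x\|=\|\wh x\|_1$, so $|x(t)|\le\|x\|$ for all $t$.

\emph{Truncating} $\chi$ to $s$ terms means keeping its $s$ largest coefficients. If $y$ is $s$-sparse, the discarded part has norm at most $\|\chi-y\|$. Truncation therefore at most doubles the distance to $y$.

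Our machine is the real RAM. It performs $+,-,\times,/$ and comparisons on reals at unit cost, and it stores a complex number as a pair. It has integer registers of logarithmic length for indices. As in \cite{KVZ}, the roots of unity $e^{2\pi ia/m}$ are available for such integers $a,m$.

\section{Splitting filters}\label{sec:filters}

\subsection{Splitting schemes}

The following definition isolates what we need from the FFT tree. For Theorems~\ref{thm:linear} and~\ref{thm:exact} the reader may take $\ell=1$ and $\xi=0$.

\begin{definition}[Splitting scheme]\label{def:scheme}
A \emph{splitting scheme} of depth $L\ge\log N$, overlap $\ell$ and leakage $\xi$ has, for each level $j=1,\dots,L$, a product of cyclic groups $\Gamma_j$, a map $\iota_j:\Gamma_j\to G$ and a window $w_j:\Gamma_j\to[0,1]$. The \emph{nodes} of level $j$ are the characters $u$ of $\Gamma_j$. Each node has a weight function $\phi_u:G\to[0,1]$, whose support is its \emph{cone}. Level $0$ consists of a root with cone $G$. We require the following, with sums over the nodes of level $j$.
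\begin{itemize}
\item[(S1)] Each $f$ lies in at most $\ell$ cones of level $j$, and $1-\xi\le\sum_u\phi_u(f)\le1$.
\item[(S2)] $|w_j(a)e_f(\iota_j(a))-\sum_u\phi_u(f)u(a)|\le\xi$ for all $f\in G$ and $a\in\Gamma_j$.
\item[(S3)] Each node of level $j-1$ has a list of at most $2\ell$ \emph{children}. It includes every node of level $j$ whose cone meets its own.
\item[(S4)] $\Gamma_L=G$, and the weight function of the node $e_f$ is the indicator of $\{f\}$.
\end{itemize}
The maps, windows, characters and lists of children must be computable in time $\poly(\ell,L)$, and $\log|\Gamma_j|\le\poly(\ell,L)$.
\end{definition}

For a signal $y$ put $y_u=\sum_f\phi_u(f)\wh y_fe_f$. By (S1), at every level,
\begin{equation}\label{eq:parts}
\sum_u\|y_u\|\le\|y\|\qquad\text{and}\qquad\Big\|y-\sum_uy_u\Big\|\le\xi\|y\|.
\end{equation}

\begin{lemma}\label{lem:dyadic}
If $n$ is a power of two, then $\Z_n^d$ has a scheme with $L=\log N$, $\ell=1$ and $\xi=0$.
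\end{lemma}
\begin{proof}
Write $j=c\log n+h$ with $0\le h<\log n$. Let $\Gamma_j=H_j$ be the subgroup in which the first $c$ coordinates are free, the next one (if any) is a multiple of $n/2^h$, and the rest are zero. Let $\iota_j$ be the inclusion and $w_j=1$. Let $\phi_u(f)=1$ if $e_f$ restricts to $u$ on $H_j$, and $\phi_u(f)=0$ otherwise. Since $H_{j-1}$ has index two in $H_j$, each node has two extensions, which are its children.
\end{proof}

\subsection{Sampling on sumsets}

\begin{lemma}[Explicit sample lists]\label{lem:lists}
Let $\Gamma$ be a product of cyclic groups, let $Q\ge2$, and put $M=72Q(\lceil\log Q\rceil+2)$. In deterministic time $\poly(Q,\log|\Gamma|)$ one can construct a set $\Sigma$ of \emph{seeds} and lists $A^\sigma$, $\sigma\in\Sigma$, of $M$ elements of $\Gamma$ with the following property. For every set $U$ of at most $Q$ characters of $\Gamma$, the matrix $V=(u(a))_{a\in A^\sigma,\,u\in U}$ satisfies $V^*V\succeq I$ for all but a $1/Q$ fraction of the seeds.
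\end{lemma}

The proof is in Appendix~\ref{app:lists}. Fix a splitting scheme and integers $q\ge2$ and $R\ge3$, and set
\[
Q=2q\ell^2+R,\qquad b=LM+1,\qquad\Lambda_0=8QM,\qquad\Lambda_r=\Lambda_{r-1}^{4L}.
\]
Apply Lemma~\ref{lem:lists} to $\Gamma=\Gamma_1\times\dots\times\Gamma_L$, and let $A_j^\sigma$ be the list of $j$-th components of $A^\sigma$. Let $B^\sigma$ be the list of length $b$ consisting of $0$ and the points $\iota_j(a)$, for $1\le j\le L$ and $a\in A_j^\sigma$. Note that $|\Sigma|\le b^{O(1)}$.

\begin{definition}[Tables]
An \emph{$r$-table} on $\Sigma'\subseteq\Sigma$ is an array $Y(\sigma;t_1,\dots,t_r)$, where $\sigma\in\Sigma'$ and each $t_i$ runs through the list $B^\sigma$. It \emph{represents $y$ with error $\eta$} if every entry is within $\eta$ of $y(t_1+\dots+t_r)$. The set $\Sigma'$ is \emph{$r$-large} if $|\Sigma'|>r|\Sigma|/Q$.
\end{definition}

\begin{lemma}[Splitting a table]\label{lem:split}
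Let $r\ge1$, let $Y$ be an $r$-table on an $r$-large set $\Sigma'$, and let $U$ be a set of at most $Q$ nodes of level $j$. In time $b^{r+O(1)}$ one can compute an $(r-1)$-large set $\Sigma''\subseteq\Sigma'$ and $(r-1)$-tables $Y_u$ on $\Sigma''$, $u\in U$, that depend linearly on $Y$ and satisfy the following. If $Y$ represents $y$ with error $\eta$, and $U$ contains every node of level $j$ with $y_u\ne0$, then each $Y_u$ represents $y_u$ with error $M(\eta+\xi\|y\|)$.
\end{lemma}
\begin{proof}
For $\sigma\in\Sigma'$ let $V=(u(a))_{a\in A_j^\sigma,\,u\in U}$. Keep $\sigma$ in $\Sigma''$ if $V^*V$ is invertible and every row of $W=(V^*V)^{-1}V^*$ has Euclidean norm at most $1$. As $WW^*=(V^*V)^{-1}$, this holds whenever $V^*V\succeq I$. So at most $|\Sigma|/Q$ seeds are lost. Define
\[
Y_u(\sigma;t_2,\dots,t_r)=\sum_{a\in A_j^\sigma}W_{u,a}\,w_j(a)\,Y(\sigma;\iota_j(a),t_2,\dots,t_r).
\]
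Put $t=t_2+\dots+t_r$. By (S2), $w_j(a)y(\iota_j(a)+t)$ is within $\xi\|y\|$ of $\sum_{u\in U}u(a)y_u(t)$. The error bound follows because $WV=I$ and each row of $W$ has $\ell_1$ norm at most $M$.
\end{proof}

\subsection{Putting it together: a deterministic test}

\begin{lemma}[Small samples imply a small signal]\label{lem:test}
Let $r\ge0$ and $\xi\Lambda_r<1$, and let $\Sigma'$ be $r$-large. Every $q^r$-sparse signal $y$ satisfies
\[
\|y\|\le\Lambda_r\max\{|y(t_1+\dots+t_r)|:\sigma\in\Sigma',\ t_i\in B^\sigma\}.
\]
\end{lemma}
\begin{proof}
We use induction on $r$. For $r=0$ we have $\|y\|=|y(0)|$. Let $r\ge1$, scale so that $\|y\|=1$, and let $\mu$ be the maximum in the statement. Put $\Lambda=\Lambda_{r-1}$, $\eta_0=\max(\mu,\xi)$ and $\eta_j=\Lambda^{3j}\eta_0$.

Call a node \emph{heavy} if its cone contains more than $q^{r-1}$ frequencies of $y$. By (S1), a level has at most $q\ell$ heavy nodes. By (S4), level $L$ has none. Let $y^0=y$, and let $y^j$ be the sum of $(y^{j-1})_u$ over the heavy nodes $u$ of level $j$. Then $\|y^j\|\le1$, every frequency of $y^j$ is a frequency of $y$, and $y^L=0$.

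We claim that $\|y-y^j\|\le\eta_j-\eta_0$. This is clear for $j=0$. If it holds for $j-1$, then the zero $r$-table on $\Sigma'$ represents $y^{j-1}$ with error $\eta_{j-1}$. Let $U$ be the set of children of the heavy nodes of level $j-1$, or of the root if $j=1$. By (S3), $|U|\le Q$ and $U$ contains every $u$ with $(y^{j-1})_u\ne0$.

By Lemma~\ref{lem:split}, the zero $(r-1)$-table on an $(r-1)$-large set represents each $(y^{j-1})_u$ with error $2M\eta_{j-1}$. If $u$ is not heavy, the induction on $r$ gives $\|(y^{j-1})_u\|\le2M\Lambda\eta_{j-1}$. By \eqref{eq:parts},
\[
\|y^{j-1}-y^j\|\le\xi+2QM\Lambda\eta_{j-1}\le(\Lambda^3-1)\eta_{j-1}=\eta_j-\eta_{j-1},
\]
which proves the claim. For $j=L$ it gives $1\le\eta_L\le\Lambda_r\max(\mu,\xi)$. Since $\Lambda_r\xi<1$, we obtain $1\le\Lambda_r\mu$.
\end{proof}

\section{Evaluating sparse signals on sumsets}\label{sec:eval}

The \emph{evaluation problem of order $r$} is the following. We are given a list $B$ of $b$ points of $G$, a tolerance $\eta\in[0,1]$, and the coefficients of a signal $\chi$ with $s\le b^r$ frequencies. We must compute all values $\chi(t_1+\dots+t_r)$, $t_i\in B$, to within $\eta$. Here $1\le r\le R<b$ and $\log N\le b$.

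\begin{lemma}[Exact evaluation]\label{lem:mm}
For fixed $\theta\in(\omega_2/2,2]$, the evaluation problem can be solved with $\eta=0$ in time $O_\theta(b^{\theta r+O(1)})$.
\end{lemma}
\begin{proof}
Let $t'$ be the sum of the first $\lceil r/2\rceil$ points and $t''$ the sum of the others. Then $\chi(t'+t'')=\sum_f(\wh\chi_fe_f(t'))\,e_f(t'')$. With $m=b^{\lceil r/2\rceil}$, this is a product of matrices of sizes at most $m\times m^2$ and $m^2\times m$. Writing them down takes $m^3b^{O(1)}$ operations, and multiplying them takes $O_\theta(m^{2\theta})$. Finally, $2\theta\ge3$ and $m^2\le b^{r+1}$.
\end{proof}

\begin{lemma}[Evaluation by packing]\label{lem:pack}
If $\eta>0$ and all $|\wh\chi_f|\le2Q$, the evaluation problem can be solved on the real RAM in time $b^{r+O(1)}\log(2/\eta)$.
\end{lemma}
\begin{proof}
Write $B=(a_0,\dots,a_{b-1})$. Choose an integer $\rho=O(\log(Qb^rr/\eta))$ with $4Qs(r+1)2^{-\rho}\le\eta$. Round the real and imaginary parts of each $\wh\chi_f$ and each $e_f(a_i)$ towards zero, to multiples of $2^{-\rho}$. Binary search does this in $O(\rho)$ operations per number. Denote the results by $2^{-\rho}c_f$ and $2^{-\rho}g_{f,i}$, so that $c_f$ and $g_{f,i}$ are Gaussian integers. Rounding does not increase moduli. Hence it changes each sum
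\[
\chi(a_{i_0}+\dots+a_{i_{r-1}})=\sum_f\wh\chi_f\prod_{l=0}^{r-1}e_f(a_{i_l})
\]
by at most $s(r+1)\cdot2Q\cdot2^{1-\rho}\le\eta$. Now consider the polynomial
\[
E(Z)=\sum_fc_f\prod_{l=0}^{r-1}\Big(\sum_{i=0}^{b-1}g_{f,i}\,Z^{ib^l}\Big).
\]
By uniqueness of base-$b$ expansions, the coefficient of $Z^{i_0+i_1b+\dots+i_{r-1}b^{r-1}}$ is $2^{\rho(r+1)}$ times the rounded sum above. Thus $E$ has degree less than $b^r$, and its coefficients are exactly the numbers we want. They are Gaussian integers of modulus less than $2^{\kappa-1}$, for some $\kappa=O(r\rho)$.

Set $Z=2^\kappa$. All the powers $Z^{ib^l}$ take $O(\kappa+rb)$ multiplications, after which $E(Z)$ takes $O(srb)$ operations. Add $2^{\kappa-1}\sum_{m<b^r}Z^m$ to the real part of $E(Z)$. The result is an integer in $[0,Z^{b^r})$ whose base-$Z$ digits are the real parts of the coefficients, each increased by $2^{\kappa-1}$. Divide it by $Z^{b^r}$. Then read its $\kappa b^r$ bits in order: double the number, compare it with $1$, and subtract $1$ if it is at least $1$. Treat the imaginary part in the same way.

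The total cost is $O(sb(r+\rho+d)+\kappa b^r)$, which is within the stated bound.
\end{proof}

We write $\textsc{Eval}(\chi,r,\Sigma',\eta)$ for the $r$-table obtained by solving the evaluation problem for each $B^\sigma$, $\sigma\in\Sigma'$. It represents $\chi$ with error $\eta$.

\section{Sparse FFT for worst-case signals}\label{sec:alg}

The sparsity budgets are $s_1=0$ and $s_r=q^{r-2}$ for $r\ge2$.

\medskip
\noindent\textbf{Algorithm} $\textsc{Recover}(r,Y,\Sigma',\eta)$, where $Y$ is an $r$-table on $\Sigma'$.
\begin{enumerate}
\item If $r=1$, return $0$. Otherwise set $\Lambda=\Lambda_{r-1}$, $\eta_j=\Lambda^{3j}\eta$ and $\chi=0$, and make the root \emph{active}.
\item For $j=1,\dots,L$:
\begin{enumerate}
\item Let $U$ be the set of children of the active nodes. Compute $\Sigma''$ and the tables $Y_u$ by Lemma~\ref{lem:split}. Put $\gamma=2M\eta_{j-1}$.
\item If $j<L$, then for each $u\in U$ compute $\chi_u=\textsc{Recover}(r-1,Y_u,\Sigma'',\gamma)$. \emph{Accept} $u$ if every entry of $Y_u-\textsc{Eval}(\chi_u,r-1,\Sigma'',\gamma)$ has modulus at most $(\Lambda+2)\gamma$.
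\item If $j=L$, accept every $u=e_f\in U$, with $\chi_u=Y_u(\sigma;0,\dots,0)\,e_f$ for the first $\sigma\in\Sigma''$.
\item The active nodes are now the nodes of $U$ that were not accepted. If there are more than $q\ell$ of them, return $0$.
\item Let $\chi'$ be the sum of $\chi_u$ over the accepted nodes, and add $\chi'$ to $\chi$. If $j<L$, subtract $\textsc{Eval}(\chi',r,\Sigma',\eta_{j-1})$ from $Y$.
\end{enumerate}
\item Truncate $\chi$ to $s_r$ terms. If $\eta>0$ and some coefficient has modulus greater than $2$, return $0$. Otherwise return $\chi$.
\end{enumerate}

Call the parameters \emph{admissible} if $1\le r\le R$, the set $\Sigma'$ is $r$-large, and $\xi\le\eta\le1/\Lambda_r$. Admissibility passes to every recursive call, whatever the table contains. Indeed, step 2(d) ensures $|U|\le Q$, so $\Sigma''$ is $(r-1)$-large. Moreover, $\eta\le\gamma$ and $\Lambda\gamma\le\Lambda^{3L}\eta\le1$. The output is always $s_r$-sparse.

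\begin{lemma}[\textsc{Recover} guarantee]\label{lem:correct}
Suppose that the parameters are admissible and that $Y$ represents an $s_r$-sparse signal $y$ with error $\eta$. If $\eta>0$, suppose also that $\|y\|\le1$. Then the output $\chi$ satisfies $\|y-\chi\|\le\Lambda_r\eta$.
\end{lemma}
\begin{proof}
We use induction on $r$. For $r=1$ we have $y=0$. Let $r\ge2$. Put $y^0=y$, and let $y^j$ be the sum of $(y^{j-1})_u$ over the nodes that are active after iteration $j$. Every frequency of $y^j$ is a frequency of $y$, and $\|y^j\|\le\|y\|$. In particular $\xi\|y^j\|\le\eta$. We show that after iteration $j$,
\begin{itemize}
\item[(I1)] $\|y-\chi-y^j\|\le\eta_j$, and
\item[(I2)] if $j<L$, then $Y$ represents $y^j$ with error $\eta_j$.
\end{itemize}
Both hold for $j=0$. Assume them for $j-1$. By (S3), $U$ contains every node with $(y^{j-1})_u\ne0$. By Lemma~\ref{lem:split}, $Y_u$ therefore represents $z_u=(y^{j-1})_u$ with error $\gamma$.

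\emph{Small nodes are accepted.} Let $j<L$, and suppose that the cone of $u$ contains at most $s_{r-1}$ frequencies of $y$. Then $z_u$ is $s_{r-1}$-sparse, so $\|z_u-\chi_u\|\le\Lambda\gamma$ by induction. The entries tested in step 2(b) have modulus at most $\gamma+\Lambda\gamma+\gamma$, and $u$ is accepted. Every node that remains active thus has more than $s_{r-1}$ frequencies of $y$ in its cone. By (S1) there are at most $q\ell$ such nodes, so step 2(d) does not return.

\emph{Accepted answers are accurate.} Let $u$ be any accepted node with $j<L$. Then $|z_u-\chi_u|\le(\Lambda+4)\gamma$ at all points of the $(r-1)$-table on $\Sigma''$. The signal $z_u-\chi_u$ has at most $s_r+s_{r-1}\le q^{r-1}$ frequencies, even if the recursive call was made on a node that was too large. Since $\xi\Lambda<1$, Lemma~\ref{lem:test} gives
\[
\|z_u-\chi_u\|\le\Lambda(\Lambda+4)\gamma\le2\Lambda^2\gamma .
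\]
For $j=L$ the signal $z_u$ is a multiple of $e_f$, so $\|z_u-\chi_u\|\le\gamma$ directly.

\emph{The invariants persist.} By \eqref{eq:parts} and $\Lambda\ge8QM$,
\[
\|y^{j-1}-\chi'-y^j\|\le\eta+2Q\Lambda^2\gamma\le(1+4QM\Lambda^2)\eta_{j-1}\le(\Lambda^3-2)\eta_{j-1}.
\]
Adding the earlier error $\eta_{j-1}$ gives (I1). Adding also the evaluation error $\eta_{j-1}$ gives (I2).

No node is active after iteration $L$, so $y^L=0$ and $\|y-\chi\|\le\Lambda^{3L}\eta$. After truncation the distance is at most $2\Lambda^{3L}\eta\le\Lambda_r\eta\le1$. If $\eta>0$, it follows that $\|\chi\|\le2$, so step 3 returns $\chi$.
\end{proof}

\begin{lemma}[Runtime]\label{lem:time}
Let $\theta\ge1$ and $\tau\geq 1$. Suppose that every evaluation problem of order $r$ that arises is solved in time $\tau b^{\theta r}$. Then an admissible call of order $R$ takes time $\tau b^{\theta R+O(1)}$.
\end{lemma}
\begin{proof}
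A call makes at most $LQ\le b$ recursive calls, so there are at most $b^{R-r}$ calls of order $r$. Such a call solves at most $L(Q+1)|\Sigma|\le b^{O(1)}$ evaluation problems, of order $r$ or $r-1$. These have at most $Qs_{r-1}\le b^{r-1}$ frequencies. Splitting, testing and sorting take $b^{r+O(1)}$ further operations. Summing over $r\le R<b$ proves the bound.
\end{proof}

When $\eta>0$, step 3 ensures that every signal passed to \textsc{Eval} has coefficients of modulus at most $2Q$. Every tolerance is at least the initial $\eta$. So Lemma~\ref{lem:pack} applies throughout.

\subsection{Proofs of Theorems~\ref{thm:linear} and~\ref{thm:exact}}\label{sec:proofs}

\paragraph{The sample set.}
For an integer $D\ge1$, put $q=\lceil k^{1/D}\rceil$ and $R=D+2$. Then $k\le s_R=q^D\le2^Dk$. The set $\Sigma$ is $R$-large because $Q>R$. Let
\[
T=\{t_1+\dots+t_R:\sigma\in\Sigma,\ t_i\in B^\sigma\}.
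\]
It has size $b^{R+O(1)}$ and is constructed within that time. The samples on $T$ form an $R$-table $Y$ that represents $x$ with error $0$.

Use the scheme of Lemma~\ref{lem:dyadic}, and take $D=\lceil\sqrt{\log k/\log\log N}\,\rceil$. Then both $q$ and $L^R$ are at most $\Psi^{O(1)}$. Also $Q=O(qL)$ and $b=O(qL^3)$. Consequently
\begin{equation}\label{eq:params}
b\le\Psi^{O(1)},\qquad b^R\le k\Psi^{O(1)},\qquad\log\Lambda_R=(4L)^R\log\Lambda_0\le\Psi^{O(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Run $\textsc{Recover}(R,Y,\Sigma,0)$ with the evaluation algorithm of Lemma~\ref{lem:mm}. The output is $x$ by Lemma~\ref{lem:correct}. The runtime follows from Lemma~\ref{lem:time} and \eqref{eq:params}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Put $\eta=\delta/(4\Lambda_R^2)$, and note that $\xi\le\eta$. Let $\mu$ be the maximum of $|\mathrm{Re}\,x(t)|+|\mathrm{Im}\,x(t)|$ over $T$. Lemma~\ref{lem:test} gives $\mu/2\le\|x\|\le\Lambda_R\mu$. If $\mu=0$, output $0$. Otherwise $y=x/(\Lambda_R\mu)$ satisfies $1/(2\Lambda_R)\le\|y\|\le1$.

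Run \textsc{Recover} on the table of $y$ with error parameter $\eta$, using Lemma~\ref{lem:pack}. By Lemma~\ref{lem:correct}, the result is within $\Lambda_R\eta\le\delta\|y\|/2$ of $y$. Truncating to $k$ terms and scaling back gives \eqref{eq:guarantee}. By Lemma~\ref{lem:time} with $\theta=1$, the runtime is
\begin{equation}\label{eq:total}
b^{R+O(1)}\,\big(\log\Lambda_R+\log(2/\delta)\big).
\end{equation}
By \eqref{eq:params} this is $k\Psi^{O(1)}\log(2/\delta)$.

For Gaussian integer coefficients take $\delta=1/(4kH)$. Every coefficient is then known to within $1/4$, and we round it by binary search.
\end{proof}

\section{Arbitrary finite abelian groups}\label{sec:groups}

A cyclic factor of large prime order has no intermediate subgroups. We replace them by overlapping arcs of the circle, using the standard filter given by a power of the Dirichlet kernel.

\begin{lemma}\label{lem:general}
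For every integer $p\ge1$, the group $G=\Z_{n_1}\times\dots\times\Z_{n_d}$ has a splitting scheme with $L\le4\log N$, $\ell=8p$ and $\xi=4pN\cdot4^{-p}$.
\end{lemma}
\begin{proof}
Let $G_c=\Z_{n_1}\times\dots\times\Z_{n_c}$, viewed as a subgroup of $G$. For each $c=1,\dots,d$ we use one \emph{arc level} for each $J=1,2,4,\dots,2^{\lceil\log n_c\rceil}$, followed by one \emph{exact level}. So $\log N\le L\le4\log N$. The exact level has $\Gamma_j=G_c$, with inclusion, window and weights as in Lemma~\ref{lem:dyadic}. The last of these levels gives (S4).

For an arc level put $P=2pJ\le4pN$ and
\[
F(\alpha)=\Big|\frac1J\sum_{m=0}^{J-1}e^{2\pi im\alpha}\Big|^{2p}=\sum_{|z|\le p(J-1)}F_ze^{2\pi iz\alpha},
\]
with $F_z=0$ for all other $z$. Then $0\le F_z\le F_0$. The number $J^{2p}F_z$ counts the ways of writing $z+p(J-1)$ as a sum of $2p$ integers in $[0,J)$, so inclusion--exclusion computes it in $O(p^2)$ operations. Let $\Gamma_j=G_{c-1}\times\Z_P$, and represent $\Z_P$ by the integers $-P/2\le z<P/2$. Define
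\[
\iota_j(h,z)=(h,\ z\bmod n_c,\ 0,\dots,0),\qquad w_j(h,z)=F_z/F_0 .
\]
Since $p(J-1)<P/2$, Fourier inversion on $\Z_P$ gives, for all such $z$ and all real $\alpha$,
\begin{equation}\label{eq:window}
\frac{F_z}{F_0}\,e^{2\pi iz\alpha}=\sum_{g\in\Z_P}\frac{F(\alpha-g/P)}{PF_0}\,e^{2\pi izg/P}.
\end{equation}
The coefficients on the right are nonnegative, and taking $z=0$ shows that they sum to $1$. For $\alpha=0$ the coefficient of $g=0$ is $1/(PF_0)$, so $1/(PF_0)\le1$.

Let $\Delta$ denote distance on $\mathbb R/\Z$. We have $F(\alpha)\le(2J\Delta(\alpha,0))^{-2p}$. Hence the coefficients in \eqref{eq:window} with $\Delta(\alpha,g/P)\ge1/J$ sum to at most $P4^{-p}\le\xi$. At most $2P/J=4p$ other coefficients remain.

A node is a pair $u=(f',g)\in G_{c-1}\times\Z_P$. Put $\phi_u(f)=F(f_c/n_c-g/P)/(PF_0)$ if $(f_1,\dots,f_{c-1})=f'$ and $\Delta(f_c/n_c,g/P)<1/J$, and put $\phi_u(f)=0$ otherwise. Then (S1) and (S2) follow from \eqref{eq:window} with $\alpha=f_c/n_c$.

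It remains to list the children.
\begin{itemize}
\item For the root or an exact node, take the $2p$ nodes at $J=1$ with the same prefix.
\item For an arc node $(f',g)$ with $J<n_c$, take the nodes $(f',g')$ with $\Delta(g/P,g'/(2P))<2/J$. There are at most $16p$.
\item For an arc node $(f',g)$ with $J\ge n_c$, take the exact nodes $(f',f_c)$ with $\Delta(f_c/n_c,g/P)<1/J$. There are at most two.
\end{itemize}
In each case the list includes all nodes whose cones meet the cone of the parent, which is (S3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $D$ be a constant, take $q$, $R$ and $T$ as in Section~\ref{sec:proofs} with the scheme of Lemma~\ref{lem:general}, and write $X=\log(N/\delta)$. Choose the least $p$ for which $\xi\le\delta/(4\Lambda_R^2)$. We have $\log\Lambda_R=(4L)^R\cdot O(\log(qpR))$, whereas $\log(1/\xi)=2p-\log(4pN)$. Hence $p\le X^{O(R)}$, and so $b\le qX^{O(R)}$.

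The proof of \eqref{eq:guarantee} in Theorem~\ref{thm:linear} used only $\xi\le\eta$, so it applies unchanged. By \eqref{eq:total}, time and samples are at most
\[
q^{D+O(1)}X^{O(R^2)}\le k^{1+O(1/D)}X^{O(D^2)}.
\]
The constants in these exponents are absolute, so it suffices to take $D$ to be a large multiple of $1/\epsilon$. For the last assertion, use Lemma~\ref{lem:mm} in place of Lemma~\ref{lem:pack}, with $\theta$ sufficiently close to $\omega_2/2$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:lists}}\label{app:lists}

We use the following form of the Margulis--Gabber--Galil expanders, obtained by taking even powers of the $8$-regular graphs in \cite[Section~8]{HLW}. Let $K$ be a power of $4$ and $0<\lambda\le1/8$. In time $\poly(K,1/\lambda)$ one can construct a regular undirected multigraph on $K$ vertices, whose degree is a power of $4$ and at most $\lambda^{-O(1)}$, such that $\|\mathcal W-\mathcal J\|\le\lambda$. Here $\mathcal W$ is the random walk operator and $\mathcal J$ averages over all vertices.

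The \emph{bias} of a list in $\Gamma$ is the largest modulus of the average of a nontrivial character over the list. The next lemma is known (see \cite{JM} for much better bounds); we include the short proof by derandomized squaring.

\begin{lemma}\label{lem:bias}
A list of bias at most $1/(8Q)$, whose length is a power of $4$, can be constructed deterministically in time $\poly(Q,\log|\Gamma|)$.
\end{lemma}
\begin{proof}
For each cyclic factor, of order $m\geq 2$ and with generator $a$, list the elements $2^ia$ for $0\le i\le\log m$. Append at least one zero, so that the length $K_0=O(\log|\Gamma|)$ is a power of $4$. Every nontrivial character has real part at most $0$ on some entry and equals $1$ at zero. So the bias is at most $1-(2-\sqrt2)/K_0$.

Given a list of bias at most $\mu$, place it on the vertices of an expander and list the sums of the endpoints of all directed edges. Splitting a character into its mean and the orthogonal part shows that the new bias is at most $\mu^2+\lambda(1-\mu^2)$.

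While $\mu>1/2$, use $\lambda=1/8$. Each step multiplies $1-\mu$ by at least $21/16$, and the length by a constant, so $O(\log K_0)$ steps reach $\mu=1/2$. Then use $\lambda=\mu^2/2$, which replaces $\mu$ by $3\mu^2/2$. After $i$ such steps $\mu=\frac23(3/4)^{2^i}$ and the length has grown by a factor of $2^{O(2^i)}$. Stop as soon as $\mu\le1/(8Q)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Repeat the list of Lemma~\ref{lem:bias} so that its length $K$ is a power of $4$ with $K\ge72Q$, and index it by the field $\mathbb F_K$. Fix distinct $\alpha_1,\dots,\alpha_{72Q}\in\mathbb F_K$. The \emph{block} of $\nu=(\nu',\nu'')\in\mathbb F_K^2$ consists of the entries with indices $\nu'+\nu''\alpha_i$. For uniform $\nu$ these indices are uniform and pairwise independent.

Take an expander on $\mathbb F_K^2$ with $\lambda=1/8$, and put $h=\lceil\log Q\rceil+2$. A seed is a walk $\nu_1,\dots,\nu_h$, specified by its first vertex and its edges. The list $A^\sigma$ is the concatenation of its $h$ blocks. There are $K^22^{O(h)}=\poly(Q,\log|\Gamma|)$ seeds.

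\emph{One block.} Fix $U$. Let $v_a=(\overline{u(a)})_{u\in U}$, and let $S_\nu$ be the average of $v_av_a^*$ over the block of $\nu$. The matrix $\bar S=\E S_\nu$ has unit diagonal, and its other entries have modulus at most $1/(8Q)$. So $\|\bar S-I\|\le1/8$. For a unit vector $z$, pairwise independence gives
\[
\E\|(S_\nu-I)z\|_2^2\le\|(\bar S-I)z\|_2^2+\frac{\E\big[\|v_a\|_2^2\,|v_a^*z|^2\big]}{72Q}\le\frac1{64}+\frac{9Q/8}{72Q}=\frac1{32}.
\]
Let $\Pi_\nu$ be the orthogonal projection onto the eigenvectors of $S_\nu$ with eigenvalue less than $1/2$. Then $\Pi_\nu\preceq4(S_\nu-I)^2$, so $\|\E\Pi_\nu\|\le1/8$. Also $I-\Pi_\nu\preceq2S_\nu$.

\emph{A walk.} The map $\Phi_\nu(C)=\Pi_\nu C\Pi_\nu$ is an orthogonal projection on matrices with the Frobenius inner product. Since $\langle C,\Phi_\nu C\rangle\le\|\Pi_\nu C\|_F^2$, we have $\|\E\Phi_\nu\|\le1/8$. Let $\Phi$ act on matrix-valued functions of $\nu$ by applying $\Phi_\nu$ at $\nu$, and give this space the averaged inner product. Both $\Phi$ and $\mathcal J$ are orthogonal projections, so
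\[
\|\Phi\mathcal W\Phi\|\le\|\Phi\mathcal J\Phi\|+\tfrac18=\|\mathcal J\Phi\mathcal J\|+\tfrac18\le\tfrac14 .
\]
Let $\mathbf I$ be the constant function with value $I$, whose squared norm is $|U|$. For a random seed,
\[
\E\|\Pi_{\nu_h}\cdots\Pi_{\nu_1}\|_F^2=\langle\mathbf I,(\Phi\mathcal W\Phi)^{h-1}\mathbf I\rangle\le Q\,4^{1-h}\le\frac1{4Q}.
\]
By Markov's inequality, $\|\Pi_{\nu_h}\cdots\Pi_{\nu_1}\|\le1/2$ for all but a $1/Q$ fraction of the seeds.

\emph{Conclusion.} Fix such a seed and a unit vector $z$. The identity
\[
I-\Pi_{\nu_h}\cdots\Pi_{\nu_1}=\sum_{i=1}^h\Pi_{\nu_h}\cdots\Pi_{\nu_{i+1}}(I-\Pi_{\nu_i})
\]
and the Cauchy--Schwarz inequality give
\[
\frac12\le\sum_i\|(I-\Pi_{\nu_i})z\|_2\le\Big(2h\sum_iz^*S_{\nu_i}z\Big)^{1/2}.
\]
Therefore $z^*V^*Vz=72Q\sum_iz^*S_{\nu_i}z\ge9Q/h\ge1$.
\end{proof}

\end{document}
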